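\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\GR}{R^{+\mathrm{GR}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Tight closure of Jacobian ideals]{The tight closure of the Jacobian ideal in quasi-homogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper computes the tight closure of the Jacobian ideal of a quasi-homogeneous hypersurface with an isolated singularity. The starting point is a theorem of Singh \cite{Si} about the ring $K[X_1,\dots,X_n]/(X_1^n+\dots+X_n^n)$, where $n\ge3$ and $K$ has prime characteristic $p\nmid n$. He showed that
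$$
(x_1\dotsm x_n)^{n-2}\in(x_1^{n-1},\dots,x_n^{n-1})^*,
$$
and that this element is in the Frobenius closure exactly when the ring is not F--pure. The ideal here is the Jacobian ideal, and the monomial generates the socle modulo that ideal. We show that the equation need not be diagonal, that its degree is immaterial, and that the entire closure can be found.

Let $R=K[X_1,\dots,X_n]/(f)$, where $n\ge3$ and $f$ is homogeneous of degree $d$ for positive weights $w_1,\dots,w_n$. Assume that the Jacobian ideal $J$ is primary to the homogeneous maximal ideal and that $p\nmid dw_1\dotsm w_n$. We prove that
$$
J^*=J:\tau,
$$
where $\tau$ is the test ideal of $R$. No lower bound on $p$ is needed. In particular, $J$ is tightly closed if and only if $R$ is F--regular. We also prove that
$$
J^+=J^*\qquad\text{and}\qquad J^F=J:\sigma,
$$
where $\sigma$ is the annihilator of the Frobenius--nilpotent part of $H^{n-1}_\m(R)$, with one family of exceptions: those $f$ for which $p=2$, $n$ is even, and all second partial derivatives of $f$ lie in $J$. In that family each of these two equalities can fail by at most one dimension. The second one does sometimes fail. We prove the first for all diagonal $f$, and leave it open for the rest of the family. The formula for $J^*$ is false in general if $n=2$ or if $p$ divides a weight.

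\medskip

In a Gorenstein ring, the formula $I^*=I:\tau$ is known for primary ideals of finite projective dimension, see \cite{Vr}, and Smith \cite{Sm1} proved that $I^*=I^+$ for parameter ideals. The Jacobian ideal is of neither kind, and $I^*=I^+$ is false in general \cite{BM}. For $n=3$ and the standard grading, Brenner's theory of syzygy bundles applies. The Euler relation is a primary syzygy in the sense of \cite{Br1}, so the computation of $J^*$ in that case for large $p$ follows from his work. For plane cubics the equality $J^*=J^+$ is contained in \cite{Br2}. In higher dimension, and again for the standard grading, the general inclusion bounds of \cite{Sm2,Br3} show that $J^*$ contains all forms of degree at least $(n-1)(d-1)$. Singh's element has degree one less than this. We know of no earlier computation of $J^*$ for arbitrary smooth hypersurfaces with $n\ge4$.

Our method is to let the relation $f=\sum y_ig_i$ exchange the Koszul complexes on the $g_i$ and on the $y_i$. The construction behind this is the standard Koszul matrix factorization, see \cite{Ei}. Together with the Cohen--Macaulay property of the graded absolute integral closure \cite{HH2}, it gives a short proof of Singh's containment, with plus closure in place of tight closure (Proposition~\ref{degree}). The remaining work concerns small primes.

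\section{Definitions}

We refer to \cite{HH1} for the theory of tight closure. Throughout, $K$ is a field of characteristic $p>0$ and $q=p^e$. For an ideal $I$ of a domain $R$, we have $u\in I^F$ if $u^q\in I^{[q]}$ for some $q$, and $u\in I^*$ if there is $c\ne0$ with $cu^q\in I^{[q]}$ for all $q\gg0$. The plus closure is $I^+=IR^+\cap R$, where $R^+$ is the absolute integral closure. One has $I^F\subseteq I^+\subseteq I^*$.

Let $S=K[X_1,\dots,X_n]$ with $n\ge3$ and $\deg X_i=w_i$, a positive integer. Put
$$
\m=(X_1,\dots,X_n),\qquad w=w_1+\dots+w_n,\qquad m=\lfloor n/2\rfloor .
$$
Let $f\in\m^2$ be irreducible and homogeneous of degree $d$, and let $R=S/(f)$. We write $f_i=\partial f/\partial X_i$ and $J=(f_1,\dots,f_n)\subseteq S$. The closures $J^*$, $J^+$ and $J^F$ are those of $JR$.

\begin{defn}
The polynomial $f$ is \emph{admissible} if $J$ is $\m$--primary and $p\nmid dw_1\dotsm w_n$. An admissible $f$ is \emph{exceptional} if $p=2$, $n$ is even, and all second partial derivatives of $f$ lie in $J$.
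\end{defn}

If $f$ is admissible, then $R$ has an isolated singularity, and $S/J$ is Gorenstein with socle in degree $nd-2w$. The Euler relation reads
\begin{equation}\label{euler}
f=\sum y_if_i,\qquad y_i=w_iX_i/d,
\end{equation}
and the $y_i$ generate $\m$. A diagonal polynomial $\sum X_i^{d_i}$ with $d_i\ge2$ and $p\nmid d_1\dotsm d_n$ is admissible: take $d=\operatorname{lcm}(d_i)$ and $w_i=d/d_i$.

\medskip

Let $E=H^n_\m(S)$ and $H=H^{n-1}_\m(R)$. We identify $H$ with $(0:_Ef)(-d)$. The Frobenius action $F$ on $H$ is then $f^{p-1}F_E$, where $F_E$ is the Frobenius action on $E$, which is injective. The socle of $H$ is one-dimensional and equals $H_{\ge d-w}$. The following are equivalent \cite{Fe1}: $R$ is not F--pure; $F$ is not injective; $F$ kills the socle; $f^{p-1}\in\m^{[p]}$.

Let $0^F\subseteq0^*$ be the Frobenius closure and the tight closure of zero in $H$. These are graded submodules, stable under $F$. Set
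$$
\tau=\Ann_R0^*,\qquad\sigma=\Ann_R0^F.
$$
Matlis duality gives $0^*=0:_H\tau$ and $0^F=0:_H\sigma$. Since $R$ is Gorenstein, $\tau$ is the test ideal, and $\tau=R$ if and only if $R$ is F--regular.

If $R$ has an isolated singularity, then $\tau$ contains a power of $\m$ by \cite[Theorem~6.1]{HH3}, so $0^*$ has finite length. As $F$ multiplies degrees by $p$, it follows that
\begin{equation}\label{negative}
[0^*]_{<0}\subseteq0^F .
\end{equation}

By a \emph{Cohen--Macaulay algebra} we mean a $\mathbb Q$--graded $R$--algebra $B$ with $H^i_\m(B)=0$ for $i\ne n-1$. The rings $R^{1/q}$ are examples. Another is the ring $\GR\subseteq R^+$ generated by the homogeneous elements integral over $R$; this is a theorem of Hochster and Huneke \cite{HH2}. Moreover,
\begin{equation}\label{top}
[H^{n-1}_\m(\GR)]_{\ge0}=0 .
\end{equation}
Indeed, by \cite[Section~5]{SS}, for each finitely generated graded domain $R'$ of characteristic $p$, the part of its top local cohomology in degrees $\ge0$ maps to zero in the local cohomology of $R'^{+\mathrm{GR}}$. Apply this to the module-finite graded extensions of $R$.

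\section{Preliminary computations}

Suppose that $y_1,\dots,y_n$ and $g_1,\dots,g_n$ are homogeneous systems of parameters for $S$ with
\begin{equation}\label{factor}
f=y_1g_1+\dots+y_ng_n,\qquad\deg y_i+\deg g_i=d,
\end{equation}
and let $I=(g_1,\dots,g_n)$. Let $B$ be a Cohen--Macaulay algebra. If $\mathbf z$ is either of the two sequences, its Koszul cohomology is $\m$--torsion, so there are graded isomorphisms, natural in $B$,
\begin{equation}\label{koszul}
H^j(\mathbf z;B)\cong H^{j-n+1}\big(\mathbf z;H^{n-1}_\m(B)\big).
\end{equation}
Here the Koszul cochain complex has $B$ as its initial term and has differentials of degree zero. In particular $H^j(\mathbf z;B)=0$ for $j\le n-2$, and $H^{n-1}(\mathbf z;B)$ is the submodule of $H^{n-1}_\m(B)$ killed by $\mathbf z$.

Let $\Lambda$ be the exterior algebra over $B$ on $e_1,\dots,e_n$, with $\deg e_i=-\deg y_i$. Let $\alpha$ be the derivation with $\alpha(e_i)=g_i$, and let $\beta$ be left multiplication by $\sum y_ie_i$. Then $\alpha$ has degree $d$, $\beta$ has degree $0$, and
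$$
\alpha^2=\beta^2=0,\qquad\alpha\beta+\beta\alpha=f=0 .
$$
The homology of $\alpha$ is $H_j(\mathbf g;B)\cong H^{n-j}(\mathbf g;B)$, and that of $\beta$ is $H^j(\mathbf y;B)$. Thus $\alpha$ is exact at $\Lambda^j$ for $j\ge2$, and $\beta$ is exact at $\Lambda^j$ for $j\le n-2$.

Taking $B=R$, we define for $u\in R$
$$
\eta(u)=[\beta(u)]\in H_1(\mathbf g;R)\cong0:_HI .
$$

\begin{lem}\label{eta}
The map $\eta$ induces an isomorphism $R/IR\to0:_HI$. Up to a fixed nonzero scalar, $\eta(u)$ is the generalized fraction $[u/g_1\dotsm g_n]\in E$. For homogeneous $u$, its degree in $H$ is $\deg u+d-\sum\deg g_i$. Moreover
$$
(IR)^*\subseteq\eta^{-1}(0^*)=IR:\tau\qquad\text{and}\qquad(IR)^F\subseteq\eta^{-1}(0^F)=IR:\sigma .
$$
\end{lem}

\begin{proof}
Since $H_1(\mathbf g;S)=0$ and $f\in I$, the sequence $0\to S\xrightarrow{f}S\to R\to0$ gives a connecting isomorphism $H_1(\mathbf g;R)\to S/I$. It sends $[\beta(1)]$ to $1$. So $\eta(1)$ is a homogeneous generator of $0:_HI=0:_EI$, and so is $[1/g_1\dotsm g_n]$. This proves the first three assertions.

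The two equalities follow from $0^*=0:_H\tau$ and $0^F=0:_H\sigma$. The two inclusions hold because $F^e(\eta(u))=u^qF^e(\eta(1))$ and $I^{[q]}$ kills $F^e(\eta(1))$.
\end{proof}

The next lemma locates the obstruction to reversing these inclusions.

\begin{lem}\label{zigzag}
Let $B\to B'$ be a graded map of Cohen--Macaulay algebras, and let $u\in R$ be homogeneous. Suppose that $\eta(u)$ maps to zero in $H^{n-1}_\m(B)$, and that the map
$$
H^{2m}(\mathbf y;B)\to H^{2m}(\mathbf y;B')
$$
is zero in degree $\deg u-md$. Then $u\in IB'$.
\end{lem}

\begin{proof}
Put $u_0=u$. The first hypothesis gives $u_2\in\Lambda^2$ with $\beta u_0=\alpha u_2$. If $\beta u_{2k-2}=\alpha u_{2k}$ for some $k\ge1$, then
$$
\alpha\beta u_{2k}=-\beta\alpha u_{2k}=-\beta^2u_{2k-2}=0 ,
$$
so exactness of $\alpha$ gives $u_{2k+2}\in\Lambda^{2k+2}$ with $\beta u_{2k}=\alpha u_{2k+2}$. We may choose $u_{2k}$ homogeneous of degree $\deg u-kd$. Since $\Lambda^{2m+2}=0$, we have $\beta u_{2m}=0$.

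Now work over $B'$. By the second hypothesis, $u_{2m}$ is in the image of $\beta$. Suppose that $1\le k\le m$ and $u_{2k}=\beta z+\alpha z'$ with $z\in\Lambda^{2k-1}$. Then
$$
\beta u_{2k-2}=\alpha u_{2k}=\alpha\beta z=-\beta\alpha z .
$$
So $\beta$ kills $u_{2k-2}+\alpha z$. As $2k-2\le n-2$, this element is in the image of $\beta$. By descending induction $u_0\in\operatorname{im}\alpha+\operatorname{im}\beta$, which in $\Lambda^0$ means $u\in IB'$.
\end{proof}

When $f$ is admissible we always use the relation \eqref{euler}, so that $g_i=f_i$ and
\begin{equation}\label{delta}
\deg\eta(u)=\deg u-(n-1)d+w .
\end{equation}
The differentiation argument in the following lemma goes back to Fedder \cite{Fe2}. In this form it is due to Bhatt and Singh \cite[Theorem~3.5]{BS}; see \cite{Mu} for weights.

\begin{lem}\label{kernel}
Let $f$ be admissible, and let $\zeta\in H$ be a nonzero homogeneous element with $F(\zeta)=0$. Then
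$$
p\deg\zeta\ge w-(n-2)d .
$$
If $p=2$ and equality holds, then $F_E(\zeta)$ is a nonzero scalar multiple of $[1/f_1\dotsm f_n]$.
\end{lem}

\begin{proof}
Let $j$ be least with $f^jF_E(\zeta)=0$, so that $1\le j\le p-1$. The operators $\partial/\partial X_i$ act on $E$ and kill $F_E(\zeta)$. Applying them shows that $J$ kills the nonzero element $\xi=f^{j-1}F_E(\zeta)$. The module $0:_EJ$ is generated by $[1/f_1\dotsm f_n]$, which has degree $w-nd$ in $E$. Hence
$$
(p-2)d+p(\deg\zeta-d)\ge\deg\xi\ge w-nd .
$$
This is the required inequality. If $p=2$, then $\xi=F_E(\zeta)$, and the last assertion follows.
\end{proof}

\section{Tight closure}

Here is our main result.

\begin{thm}\label{main}
Let $f$ be admissible. Then
$$
J^*=JR:\tau .
$$
If $f$ is not exceptional, or if $f=\sum X_i^{d_i}$ is diagonal, then $J^*=J^+$. In all cases $\dim_KJ^*/J^+\le1$.
\end{thm}

We begin with a degree bound, which needs no assumption on the singularities of $R$ or on the characteristic.

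\begin{prop}\label{degree}
In the situation of \eqref{factor}, every homogeneous $u\in R$ with
$$
\deg u\ge\max\Big\{md,\ \sum\deg g_i-d\Big\}
$$
lies in $(IR)^+$.
\end{prop}

\begin{proof}
Take $B=B'=\GR$. As $\deg\eta(u)\ge0$, its image in $H^{n-1}_\m(B)$ is zero by \eqref{top}. By \eqref{koszul} and \eqref{top}, the module $H^{2m}(\mathbf y;B)$ vanishes in all degrees $\ge0$. Apply Lemma~\ref{zigzag}.
\end{proof}

For example, let $f=\sum X_i^{d_i}$ and $1\le a_i<d_i$. The proposition gives
$$
x_1^{b_1}\dotsm x_n^{b_n}\in(x_1^{a_1},\dots,x_n^{a_n})^+\quad\text{whenever}\quad
\sum\frac{b_i}{d_i}\ge\max\Big\{m,\ \sum\frac{a_i}{d_i}-1\Big\}.
$$
Singh's containment is the case $d_i=n$, $a_i=n-1$, $b_i=n-2$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{eta}, it is enough to consider a homogeneous $u$ with $0\ne\eta(u)\in0^*$. Put $\delta=\deg\eta(u)$, so that $\delta\le d-w$.

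If $\delta\ge0$, then $w\le d$, and \eqref{delta} gives $\deg u\ge(n-2)d\ge md$. So $u\in J^+$ by Proposition~\ref{degree}.

If $\delta<0$, then $\eta(u)\in0^F$ by \eqref{negative}. We now use Theorem~\ref{frob}, whose proof is independent of this section. It shows that $u\in J^F\subseteq J^+$, unless $f$ is exceptional and
\begin{equation}\label{special}
u^2\equiv s\,f_1\dotsm f_n\pmod{J^{[2]}}\quad\text{in $S$, for some }s\in K^\times .
\end{equation}
It also shows that the solutions of \eqref{special} span a space of dimension at most one modulo $J$. Lemmas~\ref{two} and~\ref{diagonal} below show that such a $u$ lies in $J^*$, and that it lies in $J^+$ if $f$ is diagonal. The theorem follows.
\end{proof}

\begin{lem}\label{two}
If $p=2$ and $u$ satisfies \eqref{special}, then $u\in J^*$.
\end{lem}

\begin{proof}
Fix $q$, and put $\fa=J^{[q]}\subseteq S$ and $\partial=\partial/\partial X_1$. Suppose that $hf\in\fa^{[2]}$. Differentiating gives $hf_1+f\partial h\in\fa^{[2]}$, and hence $f^2\partial h\in\fa^{[2]}$. Since Frobenius is flat on $S$,
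$$
\partial h\in\fa^{[2]}:f^2=(\fa:f)^{[2]}\subseteq\fa:f .
$$
Therefore $hf_1\in\fa$. We have shown that $f_1(\fa^{[2]}:f)\subseteq\fa$.

The element $(f_1\dotsm f_n)^q$ multiplies $\fa$ into $\fa^{[2]}$. As $S/\fa^{[2]}$ is Artinian Gorenstein, it follows that
$$
f_1(f_1\dotsm f_n)^q\in\fa^{[2]}:(\fa^{[2]}:f)=\fa^{[2]}+(f).
$$
By \eqref{special}, $f_1u^{2q}\in J^{[2q]}R$ for all $q$, and $f_1\ne0$ in $R$.
\end{proof}

The last step of the next proof is in the spirit of the equational lemma of \cite{HH2}.

\begin{lem}\label{diagonal}
If $p=2$, $f=\sum X_i^{d_i}$ with all $d_i$ odd, and $u$ satisfies \eqref{special}, then $u\in J^+$.
\end{lem}

\begin{proof}
Here $f_i=X_i^{d_i-1}$. Comparing monomials in \eqref{special}, we may assume that $u=\prod X_i^{(d_i-1)/2}$. Choose $q>1$ with $q\equiv1\bmod d_i$ for all $i$. Put $A_i=X_i^{d_i}$ and $k_i=(q-1)(d_i-1)/(2d_i)$, so that
$$
u^{q-1}=\prod A_i^{k_i},\qquad f_i^q=A_i^{2k_i}f_i .
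$$
We claim that $u^{q-1}f_i\in J^{[q]}R$ for all $i$. By symmetry it suffices to treat $i=1$. In $\mathbb F_2[A_1,\dots,A_n]$ put $\ell=\sum A_i$ and
$$
\fb=(A_1^{2k_1},A_2^{2k_2+1},\dots,A_n^{2k_n+1}),\qquad
\fc=(A_1^{k_1},A_2^{k_2+1},\dots,A_n^{k_n+1}).
$$
As $f_1\fb\subseteq J^{[q]}$, it is enough to show that $\prod A_i^{k_i}\in\fb+(\ell)$. By Gorenstein duality this is equivalent to $\fb:\ell\subseteq\fc$.

Let $h\ell\in\fb$. The operator $\partial=\partial/\partial A_1$ preserves $\fb$, so $h+\ell\,\partial h\in\fb$ and $\ell^2\partial h\in\fb$. Write $\partial h=\sum_NNc_N^2$, where $N$ runs over the squarefree monomials in $A_2,\dots,A_n$. The polynomials $N(\ell c_N)^2$ have no monomials in common, so each lies in $\fb$. For a monomial $M$, the condition $NM^2\in\fb$ implies $NM\in\fc$. Hence $N\ell c_N\in\fc$ for each $N$, and so $h\in\fc$. This proves the claim.

Write $u^{q-1}f_i=\sum_kr_{ik}f_k^q$ in $R$, and let $L$ be an algebraic closure of the fraction field of $R$. The morphism
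$$
\Phi\colon L^n\to L^n,\qquad\Phi(t)_k=t_k^q-\sum_ir_{ik}t_i,
$$
is finite. With $\lambda=\sum f_it_i$, we have $\sum_kf_k^q\Phi(t)_k=\lambda^q-u^{q-1}\lambda$. So $\Phi$ maps the hyperplane $\lambda=u$ into the hyperplane $\sum f_k^qt_k=0$, and being finite, maps it onto that hyperplane. Thus there is $t\in L^n$ with $\sum f_it_i=u$ and $\Phi(t)=0$. The latter equations show that $R[t_1,\dots,t_n]$ is module-finite over $R$.
\end{proof}

\begin{cor}\label{explicit}
Let $f$ be admissible.
\begin{enumerate}
\item The socle of $R/JR$ lies in $J^*$ if and only if $R$ is not F--regular.
\item One has $JR+R_{\ge(n-1)d-w}\subseteq J^+$. If $p>(n-2)d-w$, then
$$
J^*=J^+=JR+R_{\ge(n-1)d-w}.
$$
\item Let $f=\sum X_i^{d_i}$. Then $J^*=J^+$ is generated by $J$ and the monomials $\prod x_i^{d_i-1-c_i}$, with $1\le c_i<d_i$, for which
$$
\sum c_i/d_i\le1\qquad\text{or}\qquad f^{q-1}\in(X_1^{qc_1},\dots,X_n^{qc_n})\ \text{ for some }q .
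$$
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from the theorem. The case $\delta\ge0$ of its proof gives the inclusion in (2). With \eqref{negative}, it also shows that a homogeneous $u$ lies in $J^*$ if and only if $\deg\eta(u)\ge0$ or $\eta(u)\in0^F$. If $p>(n-2)d-w$, then $F$ is injective on $H_{<0}$ by Lemma~\ref{kernel}, which proves (2).

In (3), $\eta$ takes the given monomial to a nonzero multiple of $[1/X_1^{c_1}\dotsm X_n^{c_n}]$. This class has degree $d(1-\sum c_i/d_i)$, and $F^e$ takes it to $[f^{q-1}/X_1^{qc_1}\dotsm X_n^{qc_n}]$. For distinct $(c_i)$ these images have distinct degrees in the grading by $\bigoplus\mathbb Z/d_i$, since $p\nmid d_i$. So no cancellation occurs among them.
\end{proof}

\section{Frobenius closure}

It remains to treat the elements of $JR:\sigma$. The following theorem contains the Frobenius closure theorem of \cite{Si}, since the polynomial $\sum X_i^n$ with $p\nmid n$ is never exceptional.

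\begin{thm}\label{frob}
Let $f$ be admissible. If $f$ is not exceptional, then
$$
J^F=JR:\sigma ;
$$
in particular, $J$ is Frobenius closed in $R$ if and only if $R$ is F--pure. If $f$ is exceptional, every homogeneous element of $JR:\sigma$ outside $J^F$ satisfies \eqref{special}, and the solutions of \eqref{special} span a space of dimension at most one modulo $J$.
\end{thm}

\begin{proof}
First suppose that $p=2$ and that $u$ satisfies \eqref{special}. Differentiate that congruence with respect to $X_j$ and multiply by $f_i$. This gives $(\partial f_i/\partial X_j)f_1\dotsm f_n\in J^{[2]}$, so $\partial f_i/\partial X_j\in J$. Thus $f$ is exceptional if $n$ is even. If $u'$ is another solution, with constant $s'$, then over $\overline K$ the square of $u-\sqrt{s/s'}\,u'$ lies in $J^{[2]}$. So $u$ and $u'$ are linearly dependent modulo $J$.

It now suffices to prove the following: if $u$ is homogeneous and $0\ne\eta(u)\in0^F$, then either $u\in J^F$, or $p=2$, $n$ is even and \eqref{special} holds.

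Put $\delta=\deg\eta(u)$, and let $q=p^e$ be least with $F^e(\eta(u))=0$. Lemma~\ref{kernel}, applied to $F^{e-1}(\eta(u))$, gives
\begin{equation}\label{one}
q\delta\ge w-(n-2)d .
\end{equation}
Since $\delta\le d-w$, we deduce
\begin{equation}\label{weights}
(q+1)(w-d)\le(n-3)d .
\end{equation}
The image of $\eta(u)$ in $H^{n-1}_\m(R^{1/q})$ is zero, so we may use Lemma~\ref{zigzag} with $B=R^{1/q}$. Taking $q$th powers identifies $B$ with $R$ and multiplies degrees by $q$.

\medskip

Suppose that $n=2m+1$. Then $H^{2m}(\mathbf y;B)$ is a submodule of $H^{n-1}_\m(B)\cong H$. By \eqref{weights} we have $w\le md$, so \eqref{delta} and \eqref{one} give
$$
q(\deg u-md)=q(md-w)+q\delta\ge(q-2)(md-w)+d-w\ge d-w .
$$
Hence the relevant graded piece lies in the socle of $H$. Since $0^F\ne0$, Frobenius kills the socle. Lemma~\ref{zigzag} with $B'=R^{1/pq}$ shows that $u\in J^F$.

\medskip

Suppose that $n=2m$ and $u\notin J^F$. By Lemma~\ref{zigzag} with $B'=B$, the module $H^n(\mathbf y;B)=(B/\m B)(w)$ is nonzero in degree $\deg u-md$. Thus $S/(\m^{[q]},f)$ is nonzero in degree $q(\deg u-md+w)$. The Gorenstein ring $S/\m^{[q]}$ has socle degree $(q-1)w$. So by duality there is a homogeneous $h\notin\m^{[q]}$ with $fh\in\m^{[q]}$ and
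\begin{equation}\label{h}
0\le\deg h=-w-q(\deg u-md)\le(q-2)\big(w-(m-1)d\big).
\end{equation}
The last inequality is a restatement of \eqref{one}.

If $q=2$, then \eqref{h} forces equality in \eqref{one}. By Lemma~\ref{kernel}, $[u^2/f_1^2\dotsm f_n^2]$ is a nonzero scalar multiple of $[1/f_1\dotsm f_n]$. This is \eqref{special}.

If $q\ge3$, then \eqref{h} gives $w\ge(m-1)d$. Now \eqref{weights} gives $4(m-2)\le2m-3$, so $n=4$ and $w\ge d$. If $w=d$, then equality holds in \eqref{one}, so $q\delta=-d$. This is impossible since $p\nmid d$. If $w>d$, then \eqref{weights} and \eqref{h} contradict the next lemma.
\end{proof}

\begin{lem}\label{four}
Let $n=4$, and let $f$ be admissible with $f^{p-1}\in\m^{[p]}$. Put $\eps=w-d$, and suppose that $q\ge3$ and $0<(q+1)\eps\le d$. If $h$ is homogeneous, $fh\in\m^{[q]}$ and $\deg h\le(q-2)\eps$, then $h\in\m^{[q]}$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $h\ne0$ has no monomial in $\m^{[q]}$. By an order we mean a total order on monomials compatible with multiplication. For every order, $\ini(h)\ini(f)\in\m^{[q]}$. Also $\ini(f)$ is not squarefree, because $f^{p-1}\in\m^{[p]}$. Finally,
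\begin{equation}\label{iso}
f\notin(Z^2,T)\quad\text{for any two coordinates }Z,T ,
\end{equation}
since $f=Z^2P+TQ$ would give $J\subseteq(Z,T,Q)$, a proper ideal of height at most three.

\medskip

\emph{Step 1.} We find an order and distinct variables $Y,Z$ such that
$$
\ini(f)=Y^bZ^c,\qquad c\le1,\qquad4\deg Y\ge w,\qquad\deg Z\ge\eps\ \text{ if }c=1 .
$$
Let $X$ be a variable of largest degree. As $J$ is $\m$--primary, $f$ has a monomial $X^a$, or else a monomial $X^aT$ with $T$ another variable. By homogeneity, this monomial is $\ini(f)$ for a lexicographic order beginning with $X$, or with $X>T$. So we may take $Y=X$, unless $\ini(f)=X^aT$ with $\deg T<\eps$. We call the first situation case~A and the remaining one case~B.

In case B we have $a\ge2$, and $a\deg X+\deg T<w\le3\deg X+\deg T$. So $a=2$. Let $Y,Z$ be the other two variables, with $\deg Y\ge\deg Z$. Then
$$
\deg Y+\deg Z=\deg X+\eps ,
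$$
and so $\deg Z\ge\eps>\deg T$. It follows that $f\equiv XP+Q\pmod T$ with $P,Q\in K[Y,Z]$. The degree of $P$ is $\deg X+\deg T$, which lies strictly between $\deg Y$ and $\deg Y+\deg Z$. Hence $P\in(Z^2)$. By \eqref{iso}, $Q$ has a monomial $Y^bZ^c$ with $c\le1$; choose $c$ least. This is $\ini(f)$ for an order which prefers a smaller exponent of $T$, then of $X$, then of $Z$. Moreover
\begin{equation}\label{caseB}
4\deg Y\ge2(\deg Y+\deg Z)=d-\deg T+2\eps>w .
\end{equation}

\medskip

\emph{Step 2.} Use the order of Step 1. We have $b\le3$ and
$$
\deg Y\ge w/4\ge(q+2)\eps/4>\eps .
$$
If $c=1$, then $Z^{q-1}$ has degree too large to divide $\ini(h)$. Therefore $Y^{q-b}$ divides $\ini(h)$, and $(q-b)\deg Y\le(q-2)\eps$. This forces $b=3$ and $(q-3)(q+2)\le4(q-2)$. Hence $q=3$ or $q=4$.

\medskip

\emph{Step 3: case A.} Here $3\deg X\le d$, so every variable has degree at least $w-3\deg X\ge\eps$. If $q=3$, then $\ini(h)$ is $1$ or a variable. If $q=4$, then $\ini(h)=Y$, since $\deg Y+\eps>2\eps$. In either event $h^2\notin\m^{[q]}$. On the other hand,
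$$
h^2f_i=h\,\frac{\partial(hf)}{\partial X_i}-hf\,\frac{\partial h}{\partial X_i}\in\m^{[q]} .
$$
So $S/J$ maps onto $S/(\m^{[q]}:h^2)$, which has socle degree $(q-1)w-2\deg h$. This gives $(q-1)w-2\deg h\le4d-2w$, that is,
$$
2\deg h\ge(q-3)d+(q+1)\eps>2(q-2)\eps ,
$$
a contradiction.

\medskip

\emph{Step 4: case B.} By \eqref{caseB} we have $3\deg Y+\deg Z>d$, so $c=0$ and $3\deg Y=d$. As $p\nmid d$, we have $q=4$. Then $Y$ divides $\ini(h)$, so $d/3\le2\eps$, and
$$
\deg Z=\frac d6+\eps-\frac{\deg T}2>\frac d6+\frac\eps2\ge\frac d4 .
$$
The monomial $\ini(h)/Y$ has degree less than $\eps$, so it equals $T^k$ for some $k\le3$. Thus $h\equiv T^kh_0\pmod{T^{k+1}}$, where $h_0\in K[X,Y,Z]$ has degree $d/3$ and involves the monomial $Y$. Since $X,Y,Z$ all have degree greater than $d/4$, $h_0$ is a linear form. After a linear change of coordinates we may assume that $h_0=Y$.

Let $f_0=f|_{T=0}$. Then $Yf_0\in(X^4,Y^4,Z^4)$, so $f_0\in(X^4,Y^3,Z^4)$. As $X^4$ and $Z^4$ have degree greater than $d$, we get $f\in(Y^3,T)$. This contradicts \eqref{iso}.
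\end{proof}

\begin{rem}
The exception in Theorem~\ref{frob} does occur. Let $p=2$, let $n\ge4$ be even, and let $f=\sum X_i^3$. Then $R$ is not F--pure, so the socle element $x_1\dotsm x_n$ lies in $JR:\sigma$. By Theorem~\ref{main} it lies in $J^+$. However, it does not lie in $J^F$.

To see this, put $A=K[x,y]/(x^3+y^3)$. If $(xy)^q\in(x^{2q},y^{2q})A$, then $(xy)^q=ax^{2q}+by^{2q}$ with $a,b\in K$. All three cube roots of unity would then satisfy $t=a+bt^2$, which is impossible. The ring $R/J^{[q]}R$ maps onto the tensor product of $n/2$ copies of $A/(x^{2q},y^{2q})$, and the image of $(x_1\dotsm x_n)^q$ is therefore nonzero.
\end{rem}

\begin{rem}
Neither the condition $n\ge3$ nor the condition on the weights can be removed from Theorem~\ref{main}. For $f=X^2+Y^3$ and $p\ge5$, the ring is $K[t^2,t^3]$, the ideal $JR=(t^3,t^4)$ is tightly closed, and $t^2\in JR:\tau$.

For the weights, take $p=7$ and $f=X^2Y+Y^{15}+Z^3$, with weights $7,1,5$ and $d=15$. Then $JR=(xy,\,x^2+y^{14},\,z^2)$. For $u=y^{12}z$, the class $[u/f_1f_2f_3]$ has degree $0$ in $H$, so it lies in $0^*$. Thus $u\in JR:\tau$. We show that $u\notin J^*$.

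The ring $A=K[a,v,s]/(a^2+v^6+s^3)$, with weights $3,1,2$, is F--pure, since $(avs)^6$ has coefficient $60\ne0$ in $(a^2+v^6+s^3)^6$. There is an injection $R\to A$ given by
$$
x\mapsto a^7,\qquad y\mapsto v^3,\qquad z\mapsto vs^7 .
$$
It sends $J$ into $(a^7v^3,s^{14})$ and $u$ to $v^{37}s^7$. Suppose that $u\in J^*$. Since $v,s$ and $a,s$ are regular sequences, we may cancel factors to get $v^{34}\in(a^7,s^7)^*$. So the class $\zeta=[v^{34}/a^7s^7]$, which has degree $-1$, is in the tight closure of zero in the top local cohomology of $A$. By \eqref{negative} and F--purity, $\zeta=0$. But $v\zeta=F([v^5/as])\ne0$, a contradiction.
\end{rem}

\end{document}
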